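\documentclass[a4paper,10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\eps}{\varepsilon}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\Hs}{{\bf (H$^\sigma_\alpha$)}}
\newcommand{\Hb}[1]{{\bf (H$^b_{#1}$)}}

\title{\textbf{Sharp density and logarithmic gradient estimates for non degenerate Brownian SDEs with unbounded measurable drift}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study uniformly elliptic SDEs whose diffusion coefficient is $\alpha$-H\"older in space and whose drift is measurable and may grow linearly. We prove upper and lower bounds for the density with the same leading exponent, namely the minimal action, and determine the optimal order of the two remainders. These orders turn out to be different. We also bound the derivatives of the density by the density itself, up to an explicit polynomial factor. The estimates are global in space and require no regularity in time.
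\end{abstract}

{\small\textbf{MSC 2020:} 60H10, 35K08, 60F10.}

\section{Introduction}

\subsection{Statement of the problem}

This paper deals with the precise off-diagonal behaviour of the transition density $p(s,x,t,y)$ of the $d$-dimensional diffusion
\begin{equation}\label{SDE}
\mathrm dX_t=b(t,X_t)\dd t+\sigma(t,X_t)\dd W_t .
\end{equation}
Here $W$ is a Brownian motion, $\sigma$ is bounded, uniformly elliptic and H\"older continuous in space, and $b$ is the sum of a Lipschitz and a bounded measurable field. Both coefficients are merely measurable in time.

For bounded H\"older coefficients, Gaussian bounds on $p$ and its derivatives are classical \cite{Fr}. An unbounded drift forces one to centre the Gaussian on a deterministic flow. This was done in \cite{DM} for Lipschitz drifts, and in the present generality by Menozzi, Pesce and Zhang \cite{MPZ}, who also estimated the derivatives. Subsequent work has enlarged the class of coefficients: see \cite{RZ} for Kato class drifts, \cite{MP} for distributional drifts, and \cite{DKL,KLS} for Dini type diffusion matrices. In these results the upper and lower Gaussians have different variances. Their ratio is thus exponentially large off the diagonal, and so is the resulting bound on $\nabla\log p$.

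More precise information is available in other settings. For time independent H\"older coefficients, Varadhan \cite{Va} identified the limit of $(t-s)\log p$ as $t-s\to0$. For operators in divergence form, Davies \cite{Da} obtained upper bounds involving the Riemannian distance, and Norris and Stroock \cite{NS} obtained two-sided bounds involving an energy functional. The generator of \eqref{SDE} can be put in that form, with controlled lower order terms, when $\sigma$ is Lipschitz, but not when it is only H\"older. Logarithmic derivatives were estimated by Sheu \cite{Sh} for smooth time independent coefficients; see \cite{Hs2} for compact manifolds. For the related vanishing viscosity problem with semiconcave data, the optimal rate was found in \cite{CD}.

Our aim is to close the gap between the two Gaussians under the assumptions of \cite{MPZ} alone. With $\tau=t-s$ and $I$ the minimal action from $(s,x)$ to $(t,y)$, we show that
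\[
-C-C(\tau^{\alpha/2}I)^{\frac2{2+\alpha}}\le \log(\tau^{d/2}p)+I\le C+\tfrac d{2-\alpha}\log(1+\tau^{\alpha/2}I)+C(\tau^\alpha I)^{\frac1{1+\alpha}},
\]
and that for $d\ge2$ none of the numbers $\frac2{2+\alpha}$, $\frac d{2-\alpha}$, $\frac1{1+\alpha}$ can be lowered. We then turn each derivative estimate of \cite{MPZ} into an estimate relative to $p$ itself.

The results are stated in Section \ref{S12}. Section \ref{S2} is deterministic and concerns the action. The two-sided bounds are proved in Section \ref{S3} and the derivative bounds in Section \ref{S4}. Section \ref{S5} contains the examples which show optimality.

\subsection{Assumptions and main results}\label{S12}

The coefficients are Borel functions on $\R_+\times\R^d$, and $a:=\sigma\sigma^*$. Let $\alpha\in(0,1]$ and $\beta\in[0,1]$. The following conditions are required for all $t,x,y$.
\begin{itemize}
\item[\Hs] $\kappa_0^{-1}\mathrm{Id}\le a(t,x)\le\kappa_0\mathrm{Id}$ and $|\sigma(t,x)-\sigma(t,y)|\le\kappa_0|x-y|^\alpha$.
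\item[\Hb{\beta}] $|b(t,0)|\le\kappa_1$ and $|b(t,x)-b(t,y)|\le\kappa_1(|x-y|^\beta\vee|x-y|)$.
\end{itemize}
For the derivative in $y$ we also use, for some $\alpha'\in(0,1)$,
\begin{equation}\label{gs}
\|\nabla\sigma\|_\infty\le\kappa_2,\qquad|\nabla\sigma(t,x)-\nabla\sigma(t,y)|\le\kappa_2|x-y|^{\alpha'} .
\end{equation}
We fix a Borel field $\bar b$ such that
\[
|b-\bar b|\le\bar\kappa,\qquad|\bar b(t,x)-\bar b(t,y)|\le\bar\kappa|x-y| .
\]
Under \Hb{0}, a spatial mollification of $b$ at scale one is always such a field. One may also take $\bar b=b$ if $b$ is Lipschitz, and $\bar b=0$ if $b$ is bounded. Let $\theta_{t,s}$ be the flow of $\bar b$. A \emph{path} is an element of $H^1([s,t];\R^d)$, and its \emph{action} is
\[
A(\phi):=\frac12\int_s^t\big|\sigma^{-1}(u,\phi_u)\big(\dot\phi_u-\bar b(u,\phi_u)\big)\big|^2\dd u .
\]
Fix $T>0$. To each $(s,x,t,y)$ with $0<t-s<T$ we attach
\begin{gather*}
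\tau:=t-s,\qquad\rho:=|\theta_{t,s}(x)-y|,\qquad\Lambda:=\frac1{\sqrt\tau}+\frac{\rho+\rho^2}\tau,\\
I=I(s,x,t,y):=\inf\{A(\phi):\phi_s=x,\ \phi_t=y\}.
\end{gather*}
We will see that $I\asymp\rho^2/\tau$. Put $\Theta:=(T,\alpha,\kappa_0,\kappa_1,\bar\kappa,d)$, and add $\beta,\alpha',\kappa_2$ to this list when the corresponding assumptions are made.

We first recall the result that we improve. It is also an ingredient of our proofs.

\begin{theorem}[{\cite[Theorem 1.2]{MPZ}}]\label{old}
Under \Hs{} and \Hb{0}, the unique weak solution of \eqref{SDE} has a transition density $p$, continuous in $x,y$, and for some $C,c>0$ depending on $\Theta$,
\[
C^{-1}\tau^{-\frac d2}e^{-C\rho^2/\tau}\le p\le C\tau^{-\frac d2}e^{-c\rho^2/\tau},\qquad|\nabla_xp|\le C\tau^{-\frac{d+1}2}e^{-c\rho^2/\tau}.
\]
If \Hb{\beta} holds with $\beta>0$, then $|\nabla^2_xp|\le C\tau^{-\frac{d+2}2}e^{-c\rho^2/\tau}$. If moreover \eqref{gs} holds, then $|\nabla_yp|\le C\tau^{-\frac{d+1}2}e^{-c\rho^2/\tau}$.
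\end{theorem}

In \cite{MPZ} the field $\bar b$ is the mollified drift. Another choice moves the flow by at most $C\tau$, which only affects the constants. Our main result is the following.

\begin{theorem}\label{main}
Assume \Hs{} and \Hb{0}. There is $C=C(\Theta)$ such that the following hold for $0<t-s<T$ and $x,y\in\R^d$, with $p=p(s,x,t,y)$.
\begin{enumerate}
\item[(i)] (Two-sided density bounds)
\begin{align}
p&\ge C^{-1}\tau^{-\frac d2}\exp\Big(-I-C(\tau^{\alpha/2}I)^{\frac2{2+\alpha}}\Big),\label{low}\\
p&\le C\tau^{-\frac d2}(1+\tau^{\alpha/2}I)^{\frac d{2-\alpha}}\exp\Big(-I+C(\tau^{\alpha}I)^{\frac1{1+\alpha}}\Big).\label{up}
\end{align}
\item[(ii)] (Gradient in $x$) $|\nabla_xp|\le C\Lambda\,p$.
\item[(iii)] (Second derivatives in $x$) If \Hb{\beta} holds with $\beta>0$, then $|\nabla^2_xp|\le C\Lambda^2p$.
\item[(iv)] (Gradient in $y$) If \Hb{\beta} holds with $\beta>0$ and \eqref{gs} holds, then $|\nabla_yp|\le C\Lambda\,p$.
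\end{enumerate}
If $\sigma$ is independent of time, $b$ is bounded and $\bar b=0$, then (ii)--(iv) hold with $\tau^{-1/2}+|x-y|/\tau$ in place of $\Lambda$.
\end{theorem}

\begin{theorem}[Optimality]\label{opt}
Let $\alpha\in(0,1]$, $b=\bar b=0$ and $s=0$.
\begin{enumerate}
\item[(a)] For $d\ge2$ there is a time independent $\sigma$ satisfying \Hs{} such that, for $x=0$, $y=\rho e_1$ and $\rho\ge\tau$,
\[
\tau^{d/2}e^Ip\le C\exp\big(-c(\tau^{\alpha/2}I)^{\frac2{2+\alpha}}\big).
\]
\item[(b)] For $d\ge2$ there is a time independent $\sigma$ satisfying \Hs{} such that, for $x=0$, $y=\rho e_1$, $\rho\ge C\tau$ and $\tau^\alpha I\ge1$,
\[
\tau^{d/2}e^Ip\ge c\exp\big(c(\tau^{\alpha}I)^{\frac1{1+\alpha}}\big).
\]
\item[(c)] There are $\kappa_0,c>0$ such that, for every $N\ge2$ and all small enough $\tau$, one can find $\sigma$ satisfying \Hs{} and $x,y$ with $\tau^{\alpha/2}I\asymp N^{2-\alpha}$ and $\tau^{d/2}e^Ip\ge cN^d$.
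\item[(d)] For every $q<2$ there is $\kappa_0$ such that $|\nabla_x\log p(0,x,1,y)|/(1+|x-y|)^q$ is unbounded as $x,y$ vary and $\sigma$ ranges over the class \Hs{}.
\end{enumerate}
\end{theorem}

\begin{remark}
The remainders in (i) are sublinear in $I$. Hence, for every $\eps>0$, the density lies between multiples of $\tau^{-d/2}e^{-(1+\eps)I}$ and $\tau^{-d/2}e^{-(1-\eps)I}$, and $c\rho^2/\tau$ may be replaced by $(1-\eps)I$ throughout Theorem \ref{old}. Moreover $p\asymp\tau^{-d/2}e^{-I}$ in the range $I=O(\tau^{-\alpha/2})$, and by (a) and (c) this range cannot be enlarged. Using $b$ instead of $\bar b$ in the action changes $\sqrt I$ by at most $C\sqrt\tau$, so (i) also holds for the action of $b$ itself.
\end{remark}

\begin{remark}
Let $\sigma$ be time independent, $b$ bounded and $\alpha<1$, and let $d_a$ be the distance associated with the metric $a^{-1}$. For bounded $|x-y|$ we obtain Varadhan's formula with rates, both optimal when $d\ge2$:
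\[
-C\tau^{\frac{2\alpha}{2+\alpha}}\le\tau\log p+\tfrac12d_a(x,y)^2\le C\tau^{\frac{2\alpha}{1+\alpha}} .
\]
For $\alpha=1$ the remainder in \eqref{low} has the order $\tau^{-1/3}$ known from diffraction by a convex obstacle \cite{Hs1}. We do not claim that the two exponential remainders are optimal when $d=1$, nor that the power $\rho^2$ in $\Lambda$ is optimal for a fixed $\kappa_0$.
\end{remark}

\subsection{Notations}

The positive constants $C,c$ depend only on $\Theta$, and on $K$ in statements involving a parameter $K$. They may change between occurrences. The relation $Q_1\asymp Q_2$ means $cQ_2\le Q_1\le CQ_2$. For matrices we write $M:M'=\mathrm{tr}(MM')$, and $\|\cdot\|$ is the norm of $L^2(\R^d)$. We set
\[
v:=\sqrt{I/\tau},\qquad J:=\tau^{\alpha/2}I,\qquad N:=(1+J)^{\frac1{2-\alpha}} .
\]
The remainders in \eqref{low} and \eqref{up} are then $\tau v^{4/(2+\alpha)}$ and $\tau v^{2/(1+\alpha)}$. In Sections \ref{S2}--\ref{S4} we assume \Hs{} and \Hb{0}.

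\section{A priori estimates for the action}\label{S2}

\subsection{Minimizing paths}

The maps $\theta_{t,s}$, $|t-s|<T$, are uniformly bi-Lipschitz. Gronwall's lemma gives $\rho\le C\sqrt{\tau A(\phi)}$ for every path from $x$ to $y$. Testing with $\theta_{u,s}(x)+\frac{u-s}\tau(y-\theta_{t,s}(x))$, we conclude that
\[
I\asymp\rho^2/\tau,\qquad v\asymp\rho/\tau,\qquad\Lambda\asymp\tau^{-1/2}+v+I .
\]
Minimizers exist by the direct method, and their restrictions to subintervals are minimizers.

For a path $\phi$ on $[s,t]$, write $a^\phi_u=a(u,\phi_u)$ and define its momentum, mean momentum and excess by
\[
P^\phi:=(a^\phi)^{-1}\big(\dot\phi-\bar b(\cdot,\phi)\big),\qquad\bar P^\phi:=\Big(\int_s^ta^\phi\Big)^{-1}\int_s^ta^\phi P^\phi,\qquad E^\phi:=\int_s^t|P^\phi-\bar P^\phi|^2 .
\]
By orthogonality,
\begin{equation}\label{orth}
A(\phi)-\bar A(\phi)\asymp E^\phi,\qquad\text{where }\bar A(\phi):=\frac12\int_s^t\ip{a^\phi\bar P^\phi}{\bar P^\phi}.
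\end{equation}
Let $H(u,z,P):=\ip{\bar b(u,z)}P+\frac12\ip{a(u,z)P}P$. For any constant vector $\bar P$, expanding the square gives
\begin{equation}\label{leg}
A(\phi)=\ip{\bar P}{\phi_t-\phi_s}-\int_s^tH(u,\phi_u,\bar P)\dd u+\frac12\int_s^t\ip{a^\phi(P^\phi-\bar P)}{P^\phi-\bar P}.
\end{equation}
Being bounded, $a$ is also $\frac\alpha2$-H\"older. Hence two paths with $m:=\|\phi-\phi'\|_\infty$ satisfy, by Gronwall's lemma for the first inequality,
\begin{gather}
m\le C\Big(\min_u|\phi_u-\phi'_u|+\tau|\bar P|m^{\alpha/2}+\int_s^t\big(|P^\phi-\bar P|+|P^{\phi'}-\bar P|\big)\Big),\label{cmp1}\\
\int_s^t|H(u,\phi_u,\bar P)-H(u,\phi'_u,\bar P)|\dd u\le C\tau\big(|\bar P|m+|\bar P|^2m^\alpha\big).\label{cmp2}
\end{gather}
Finally, $a^{-1}(u,z+\zeta)\le(1+C(|\zeta|^\alpha\wedge1))a^{-1}(u,z)$ as quadratic forms. Using this first and then expanding the squares, so that the terms linear in $\dot\zeta$ cancel, we get for all paths $\phi,\zeta$
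\begin{equation}\label{sec}
A(\phi+\zeta)+A(\phi-\zeta)-2A(\phi)\le C\int_s^t\big(|\zeta|^\alpha|P^\phi|^2+|\zeta||P^\phi|+|\zeta|^2+|\dot\zeta|^2\big).
\end{equation}

There is no Euler--Lagrange equation at our level of regularity. We replace it by a Campanato type comparison, in the spirit of \cite{GG}.

\begin{lemma}[Momentum of a minimizer]\label{mom}
Every minimizer $\phi$ satisfies $|\bar P^\phi|\le Cv$ and $\|P^\phi\|_\infty\le C(v+I)$. If $\tau I\le K$, then $E^\phi\le CN^2$.
\end{lemma}

\begin{proof}
We drop the superscripts on $P,\bar P,E$ and assume $I>0$. By \eqref{orth}, $|\bar P|\le Cv$ and $E\le CI$. Define $\phi'$ by $\phi'_s=x$ and $\dot\phi'=\bar b(\cdot,\phi)+a^\phi\bar P$. It ends at $y$, and $\|\phi'-\phi\|_\infty\le C\sqrt{\tau E}\le C\tau v$. Thus $\dot\phi'-\bar b(\cdot,\phi')=a^\phi\bar P+O(\tau v)$, and
\[
I\le A(\phi')\le\big(1+C(\tau E)^{\alpha/2}\big)\big(\bar A(\phi)+C\tau I\big).
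\]
With \eqref{orth}, this gives
\begin{equation}\label{exc}
E\le CI\big((\tau E)^{\alpha/2}+\tau\big).
\end{equation}
If $\tau I\le K$, then $E\le C(JE^{\alpha/2}+1)$, so $E\le CN^2$.

For a subinterval $D$ of length $h$, let $e(D)^2$ be the average of $|P|^2$ on $D$. Apply \eqref{exc} to the restriction of $\phi$ to $D$. Its excess is at most $Che(D)^2((hI)^{\alpha/2}+h)$. By the triangle inequality in $L^2$, each half $D'$ of $D$ therefore satisfies
\[
e(D')\le e(D)\big(1+C(hI)^{\alpha/4}+C\sqrt h\big).
\]
Start from any interval of length $h_0=\tau\wedge I^{-1}$, on which $e\le C\sqrt{I/h_0}\le C(v+I)$. The product of the above factors over $h=2^{-k}h_0$ is bounded, and Lebesgue's differentiation theorem concludes the proof.
\end{proof}

\subsection{Dependence on the end points}

In the next two lemmas $\xi,\eta\in\R^d$, $r:=|\xi|+|\eta|$ and $I_{\xi,\eta}:=I(s,x+\xi,t,y+\eta)$. For $h\le\tau/2$, let $\zeta^h$ be the path which equals $\xi$ at $s$ and $\eta$ at $t$, vanishes on $[s+h,t-h]$, and is affine on the two remaining intervals.

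\begin{lemma}\label{lip}
If a minimizer for $I$ has momentum bounded by $V$ and $r\le V\tau$, then $I_{\xi,\eta}\le I+CVr$. Moreover, for all $\xi,\eta$,
\begin{equation}\label{lip1}
I_{\xi,\eta}\ge I-C\Lambda r .
\end{equation}
\end{lemma}

\begin{proof}
Add $\zeta^h$ to the minimizer, with $h=r/(2V)$. On the two end intervals the new momentum is at most $C(V+r/h+r)\le CV$, so they cost at most $ChV^2\le CVr$.

For \eqref{lip1} we may assume $I_{\xi,\eta}<I$. Since $I\le C\tau\Lambda^2$, we may also assume $r\le\Lambda\tau$. By Lemma \ref{mom}, a minimizer for $I_{\xi,\eta}$ has momentum at most $C\Lambda$, and we apply the first assertion to it.
\end{proof}

In particular $I$ is continuous in $(x,y)$. When $\rho$ is bounded, the constant $\Lambda$ can be reduced by subtracting a linear function. This is the source of the prefactor in \eqref{up}.

\begin{lemma}\label{fine}
Let $\tau I\le K$, let $\bar P$ be the mean momentum of a minimizer $\phi$, and put $\nu:=N/\sqrt\tau$. Then $|\bar P|^2\le C\nu^{2+\alpha}$ and, for all $\xi,\eta$,
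\[
D(\xi,\eta):=I_{\xi,\eta}-I-\ip{\bar P}{\eta-\xi}\ge-C\nu r .
\]
\end{lemma}

\begin{proof}
Put $w=N\sqrt\tau$. Then $w^{2-\alpha}=\tau^{1-\alpha/2}+\tau I\le C$, $\nu w=N^2\ge1$ and $v^2w^\alpha\le\nu^2$. The first claim follows.

\emph{Large $r$.} Let $\phi'$ be a minimizer for $I_{\xi,\eta}$, $E'=\int|P^{\phi'}-\bar P|^2$ and $Z=\|\phi'-\phi\|_\infty/w$. By \eqref{cmp1} and Lemma \ref{mom},
\[
Z\le C\big(r/w+Z^{\alpha/2}+1+\sqrt{E'}/N\big),
\]
and the term $Z^{\alpha/2}$ can be absorbed. By \eqref{leg}, \eqref{cmp2} and Young's inequality,
\[
D(\xi,\eta)\ge cE'-CN^2(1+Z)\ge-CN^2(1+r/w).
\]
This proves the lemma for $r\ge w$.

\emph{Small $r$.} If $0<r\le w$, then $I_{\xi,\eta}\le C\tau(v+\nu)^2$ and $\tau(v+\nu)\le C$. Lemma \ref{mom} gives $\|P^{\phi'}\|_\infty\le V:=C(v+\nu)$. Note that $V\ge c$ and $V^2w^\alpha\le C\nu^2$. Apply \eqref{sec} to $\phi'$ and $\zeta^h$, with $h=\frac\tau2(r/w)^{1-\alpha/2}$. As $D(0,0)=0$, we find
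\[
D(2\xi,2\eta)-2D(\xi,\eta)\le C\big(hr^\alpha V^2+r^2/h\big)\le C\nu r(r/w)^{\alpha/2}.
\]
Thus $D(\xi,\eta)/r\ge D(2\xi,2\eta)/(2r)-C\nu(r/w)^{\alpha/2}$. We iterate until $2^kr\ge w$ and sum the geometric series.
\end{proof}

\begin{lemma}[Value function]\label{val}
Let $\psi_0$ be $L$-Lipschitz and, for $u\in(s,t]$,
\[
\psi(u,z):=\inf_{z'}\{\psi_0(z')+I(s,z',u,z)\}.
\]
Then $\psi$ is locally Lipschitz and, with $V=CL(1+\tau L)$, almost everywhere
\begin{equation}\label{HJ}
|\nabla\psi|\le V,\qquad-V^2\le\partial_u\psi+H(u,z,\nabla\psi)\le0 .
\end{equation}
\end{lemma}

\begin{proof}
The infimum is attained at some $z'$. Comparison with $\theta_{s,u}(z)$ gives
\[
I(s,z',u,z)\le L|z'-\theta_{s,u}(z)|\le CL\sqrt{(u-s)I(s,z',u,z)},
\]
so this action is at most $C(u-s)L^2$. By Lemma \ref{mom}, an optimal path $\phi$ has momentum at most $V_1=CL(1+\tau L)$. The first part of Lemma \ref{lip} shows that $\psi(u,\cdot)$ is $CV_1$-Lipschitz. For $s<u'<u$ it follows that
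\[
\psi(u',\theta_{u',u}(z))\ge\psi(u,z)\ge\psi(u',\phi_{u'})\ge\psi(u',\theta_{u',u}(z))-CV_1^2(u-u').
\]
This gives the local Lipschitz property and the lower bound in \eqref{HJ}.

The increase of $\psi$ along any path is at most the action of that path. For almost every $(u,z)$, $\psi$ is differentiable at $(u,z)$ and $u$ is a Lebesgue point of $a(\cdot,z)$ and $\bar b(\cdot,z)$. Testing with the path issued from $(u,z)$ with velocity $\bar b(\cdot,z)+a(\cdot,z)\nabla\psi(u,z)$ yields the upper bound.
\end{proof}

\section{Two-sided estimates for the heat kernel}\label{S3}

\subsection{Tilting along a path}

After a Girsanov transform with constant momentum and a rescaling, the equation still satisfies the assumptions of Theorem \ref{old}. This extracts the exact exponent in a first range.

\begin{lemma}\label{tilt}
Let $\gamma$ be a path on $[s,t]$ and $\bar P=\bar P^\gamma$. Suppose that $\tau^{1+\alpha/2}|\bar P|^2\le K$ and $E^\gamma\le K$. Then
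\[
p(s,\gamma_s,t,\gamma_t)\ge c\tau^{-d/2}e^{-A(\gamma)},
\]
and, whenever $\xi=0$ or $\eta=0$,
\[
p(s,\gamma_s+\xi,t,\gamma_t+\eta)\le C\tau^{-d/2}\exp\Big(-A(\gamma)-\ip{\bar P}{\eta-\xi}-c\,\frac{|\xi|^2+|\eta|^2}\tau\Big).
\]
\end{lemma}

\begin{proof}
Let $\gamma'_s=\gamma_s$ and $\dot\gamma'=\bar b(\cdot,\gamma)+a^\gamma\bar P$. Then $\gamma'_t=\gamma_t$ and $\|\gamma'-\gamma\|_\infty\le C\sqrt\tau$. For $r\in[0,1]$ and $u=s+r\tau$, put $Y_r=\tau^{-1/2}(X_u-\gamma'_u)$ and
\[
B(r,z)=b(u,\gamma'_u+\sqrt\tau z)-\bar b(u,\gamma_u),\qquad M(r,z)=a(u,\gamma'_u+\sqrt\tau z)-a^\gamma_u .
\]
Let $\tilde\PP$ have as density the stochastic exponential of $\int_s^\cdot\ip{\sigma^*(u,X_u)\bar P}{\mathrm dW_u}$ at time $t$. Under $\tilde\PP$, the process $Y$ solves an SDE with diffusion coefficient $\sigma(u,\gamma'_u+\sqrt\tau z)$ and drift $\hat b=\sqrt\tau(B+M\bar P)$. Expressing the stochastic integral through $Y$, we get for Borel $f\ge0$
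\begin{equation}\label{gir}
\E f(Y_1)=e^{-\bar A(\gamma)}\,\tilde\E\Big[f(Y_1)\,e^{-\sqrt\tau\ip{\bar P}{Y_1-Y_0}}\,e^{S}\Big],\qquad S:=\int_0^1q(r,Y_r)\dd r,
\end{equation}
where $q=\tau\ip{B+\frac12M\bar P}{\bar P}$.

We have $|B|\le C(1+|z|)$ and $|M|\le C\tau^{\alpha/2}(1+|z|)$, hence $|q|\le C(1+|z|)$. Since $\tau^{(1+\alpha)/2}|\bar P|\le C$, the coefficients of $Y$ satisfy \Hs{} and \Hb{0} with constants depending only on $\Theta,K$. So Theorem \ref{old} applies to the density $\hat p$ of $Y$, with a bi-Lipschitz flow $\hat\theta$ such that $|\hat\theta_{r,r'}(0)|\le C$.

If $z_0=0$ or $z_1=0$, then
\[
|z|+|z_0|+|z_1|\le C\big(1+|z-\hat\theta_{r,0}(z_0)|+|z-\hat\theta_{r,1}(z_1)|\big).
\]
Spending half of each Gaussian exponent on this inequality, we obtain
\[
\int\hat p(0,z_0,r,z)\,e^{|q(r,z)|}\,\hat p(r,z,1,z_1)\dd z\le Ce^{-c(|z_0|^2+|z_1|^2)},\qquad0<r<1 .
\]
By Jensen's inequality, $e^{\pm S}\le\int_0^1e^{|q(r,Y_r)|}\dd r$. The upper bound now follows from \eqref{gir}, \eqref{orth} and the continuity of $p$.

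For the lower bound let $Y_0=0$ and $\Omega_\eps=\{|Y_1|\le\eps\}$, $\eps\le1$. We have $\tilde\PP(\Omega_\eps)\ge c\eps^d$ and $\tilde\E[e^{-S};\Omega_\eps]\le C\eps^d$. The Cauchy--Schwarz inequality gives $\tilde\E[e^S;\Omega_\eps]\ge c\eps^d$, and we let $\eps\to0$ in \eqref{gir}.
\end{proof}

\subsection{Proof of the lower bound}

Put $F:=-\log(\tau^{d/2}p)-I$ and $\vartheta=2/(2+\alpha)$. We must show that $F\le C(1+J^\vartheta)$. Lemmas \ref{mom} and \ref{tilt}, applied to a minimizer $\phi$, show that $F$ is bounded above on $\{J\le K\}$, for every $K$.

Let $J\ge1$, $u=(s+t)/2$ and $r=I^{-1/\alpha}=\sqrt\tau J^{-1/\alpha}$. For $|\xi|\le r$, let the indices $1$ and $2$ refer to $(s,x,u,\phi_u+\xi)$ and $(u,\phi_u+\xi,t,y)$. Apply \eqref{sec} to the tent function $\zeta$ with $\zeta_s=\zeta_t=0$ and $\zeta_u=\xi$. The right-hand side is at most $C(r^\alpha I+r\sqrt{\tau I}+r^2/\tau)\le C$. Since $A(\phi-\zeta)\ge I$, we get $I_1+I_2\le A(\phi+\zeta)\le I+C$. Restricting the Chapman--Kolmogorov integral to $|\xi|\le r$, we obtain, for some $C_1=C_1(\Theta)$,
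\begin{equation}\label{rec}
F\le C_1\log(2J)+\sup_{|\xi|\le r}(F_1+F_2),\qquad J_1+J_2\le2^{-\alpha/2}(J+C_1).
\end{equation}

Choose $J_0$ so large that $\Phi(J):=(J+J_0)^\vartheta-(J+J_0)^{\vartheta/2}$ is positive, increasing and concave on $\R_+$. Since $1/\vartheta=1+\alpha/2$, as $J\to\infty$ we have
\[
\Phi(J)-\Phi(J_1)-\Phi(J_2)\ge\Phi(J)-2\Phi\big(2^{-1/\vartheta}(J+C_1)\big)=(\sqrt2-1)J^{\vartheta/2}+o(1).
\]
Fix $K\ge1$ such that, for $J\ge K$, the right-hand side exceeds $C_1\log(2J)$ and $J_1+J_2\le2^{-\alpha/4}J$. Then fix $C_2\ge1$ such that $F\le C_2\Phi(0)$ on $\{J\le K\}$. By \eqref{rec} and induction on $n$, we have $F\le C_2\Phi(J)$ on $\{J\le2^{n\alpha/4}K\}$ for all $n$. This proves \eqref{low}.\qed

\subsection{A weighted energy estimate}

We use exponential weights as in \cite{Da,NS}. The difficulty is that $a$ cannot be differentiated, and that replacing it by its mollification at scale $r$ changes the action by a relative amount $r^\alpha$. The point of the next lemma is that only the \emph{square} of this error has to be paid.

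\begin{lemma}\label{L2}
Let $\psi$ be locally Lipschitz on $[s',t']\times\R^d$, where $[s',t']\subset[s,t]$, and satisfy \eqref{HJ} with $V\ge1$. For a Schwartz function $g\ge0$ put
\[
\mathcal Tg(z):=e^{-\psi(s',z)}\int p(s',z,t',z')e^{\psi(t',z')}g(z')\dd z' .
\]
Then, with $\lambda=V^{2/(1+\alpha)}$,
\[
\|\mathcal Tg\|\le Ce^{C\lambda\tau}\big(\|g\|+V^{-1}\|\nabla g\|\big).
\]
If $\alpha=1$ and $\partial_u\psi+H(u,z,\nabla\psi)\le-\delta|\nabla\psi|^2$ for some $\delta\in(0,1]$, the same holds with $\lambda=1/\delta$.
\end{lemma}

\begin{proof}
Let $k$ be a smooth even probability density supported in the unit ball. Like every nonnegative $C^2_c$ function, it satisfies $|\nabla k|^2\le Ck$. A subscript $\ell$ denotes spatial convolution with $k^\ell=\ell^{-d}k(\cdot/\ell)$. Set
\[
\ell=V^{-1},\qquad r=V^{-\frac1{1+\alpha}}\ge\ell,\qquad\eps=r^\alpha .
\]
Then
\begin{equation}\label{par}
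V\le\lambda=\eps^2V^2,\qquad|a-a_r|+|a-a_\ell|\le C\eps,\qquad|\nabla a_r|\le C\lambda/V\le C\sqrt\lambda .
\end{equation}
Multiplying $V$ by a constant, we may assume that $\eps$ is as small as we wish.

\emph{Step 1: the conjugated equation.} Let $\Psi=\psi_\ell$ and $\Pi=\nabla\Psi$. As $|\Psi-\psi|\le1$, we may replace $\psi$ by $\Psi$ in $\mathcal T$. By the formulas of It\^o and Girsanov, $\mathcal Tg$ is then the Feynman--Kac representation, at time $s'$, of the solution of
\begin{equation}\label{pde}
-\partial_uf=\mathcal M_af+\ip b{\nabla f}+Uf,\qquad f(t')=g,
\end{equation}
where
\[
\mathcal M_af=\tfrac12a:\nabla^2f+\ip{a\Pi}{\nabla f}+\tfrac12(a:\nabla\Pi)f,\qquad U=\partial_u\Psi+\ip b\Pi+\tfrac12\ip{a\Pi}\Pi .
\]
By \eqref{HJ}, all coefficients of \eqref{pde} other than $b$ are bounded. In the term $\ip b{\nabla f}$ only, replace $b$ by $\chi(\cdot/n)\bar b+(b-\bar b)$, where $\chi$ is a smooth cutoff equal to $1$ near $0$. This field is bounded, and is the sum of a Lipschitz and a bounded field with constants independent of $n$. The solution then belongs to $W^{1,2}_q$ for all $2\le q<\infty$, by the $L^q$ solvability theorem for bounded coefficients with $a$ elliptic, measurable in time and uniformly continuous in space \cite{Kr}. It coincides with its Feynman--Kac representation by the It\^o--Krylov formula. These representations converge pointwise as $n\to\infty$, because the diffusion does not explode. By Fatou's lemma, it suffices to estimate $f$ uniformly in $n$.

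\emph{Step 2: a gain from convexity.} Let
\[
\Gamma(u,z)=\int k^\ell(z-z')|\nabla\psi(u,z')-\Pi(u,z)|^2\dd z' .
\]
Since $\int\nabla k^\ell=0$, the Cauchy--Schwarz inequality gives $|\nabla\Pi|\le CV\sqrt\Gamma$. Now expand $\nabla\psi(u,z')$ around its mean $\Pi(u,z)$. In the cross term we may subtract $a(u,z)$ from $a(u,z')$, so that
\[
\ip{a\nabla\psi}{\nabla\psi}_\ell\ge\ip{a_\ell\Pi}\Pi-C\eps V\sqrt\Gamma+\kappa_0^{-1}\Gamma .
\]
Also $|\ip{\bar b}{\nabla\psi}_\ell-\ip b\Pi|\le CV$. Mollifying \eqref{HJ}, we can therefore write, for a suitable constant $C_0$,
\[
U=\tfrac12\ip{(a-a_\ell)\Pi}\Pi+C_0\lambda-G,\qquad c\Gamma\le G\le CV^2 .
\]
In particular
\begin{equation}\label{G}
|\nabla\Pi|\le CV\sqrt G,\qquad|U|\le CV(\sqrt\lambda+\sqrt G).
\end{equation}
Put $\mathcal D_1^2=\|\nabla f\|^2+\|\sqrt Gf\|^2$ and $\mathcal D^2=\mathcal D_1^2+V^{-2}\|\nabla^2f\|^2$.

\emph{Step 3: testing with $f$.} Integration by parts gives
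\begin{equation}\label{ibp}
\int f\mathcal M_{a_r}f=-\frac12\int\ip{a_r\nabla f}{\nabla f}-\frac12\int\ip{\operatorname{div}a_r}{f\nabla f+\Pi f^2}.
\end{equation}
By \eqref{par}, the last term is at most $C\sqrt\lambda\|f\|\mathcal D+C\lambda\|f\|^2$. By \eqref{par} and \eqref{G},
\[
\Big|\int f\mathcal M_{a-a_r}f\Big|\le C\eps V\|f\|\mathcal D=C\sqrt\lambda\|f\|\mathcal D .
\]
Next, $a-a_\ell=\sum_i\partial_iZ_i$ in the sense of distributions, where
\[
Z_i(u,z)=\int k^\ell(z')\,z'_i\int_0^1\big(a(u,z-\mu z')-a(u,z)\big)\dd\mu\dd z' .
\]
The subtracted term $a(u,z)$ contributes nothing because $k$ is even, and it shows that $|Z_i|\le C\eps/V$. Integrating by parts and using \eqref{G},
\[
\Big|\int\ip{(a-a_\ell)\Pi}\Pi f^2\Big|\le C\eps\int\big(|\nabla\Pi|f^2+V|f||\nabla f|\big)\le C\sqrt\lambda\|f\|\mathcal D .
\]
Finally $\int f\ip b{\nabla f}\le C\|f\|^2+C\|f\|\|\nabla f\|$, after integrating the Lipschitz part of $b$ by parts. Altogether,
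\begin{equation}\label{e1}
-\frac{\mathrm d}{\mathrm du}\|f\|^2\le-c\mathcal D_1^2+C\sqrt\lambda\|f\|\mathcal D+C\lambda\|f\|^2 .
\end{equation}

\emph{Step 4: testing with $-\Delta f$.} Two integrations by parts give
\[
\int(a_r:\nabla^2f)\Delta f\ge\kappa_0^{-1}\|\nabla^2f\|^2-CV\|\nabla f\|\|\nabla^2f\| .
\]
Passing from $a_r$ to $a$ costs $C\eps\|\nabla^2f\|^2$, which is absorbed since $\eps$ is small. The Lipschitz part of $b$ contributes at most $C\|\nabla f\|^2$, again by parts. By \eqref{G}, all the other terms are at most $CV\|\nabla^2f\|(\mathcal D_1+\sqrt\lambda\|f\|)$. Hence
\begin{equation}\label{e2}
-V^{-2}\frac{\mathrm d}{\mathrm du}\|\nabla f\|^2\le-cV^{-2}\|\nabla^2f\|^2+C\mathcal D_1^2+C\lambda\|f\|^2 .
\end{equation}
For a small constant $c_0$, \eqref{e1} and \eqref{e2} show that $\mathcal N=\|f\|^2+c_0V^{-2}\|\nabla f\|^2$ satisfies
\[
-\mathcal N'\le-c\mathcal D^2+C\sqrt\lambda\|f\|\mathcal D+C\lambda\|f\|^2\le C\lambda\mathcal N .
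\]
Gronwall's lemma gives the first assertion.

For the second one, run Step 1 with $\ell=V^{-2}$. Jensen's inequality gives $U\le C+C|\Pi|-\delta|\Pi|^2$. As $a$ is Lipschitz, \eqref{ibp} holds with $a$ in place of $a_r$. Therefore
\[
-\frac{\mathrm d}{\mathrm du}\|f\|^2\le\int\big(C+C|\Pi|-2\delta|\Pi|^2\big)f^2\le C\delta^{-1}\|f\|^2 .\qedhere
\]
\end{proof}

\subsection{Proof of the upper bound}

To pass from $L^2$ bounds to pointwise bounds, we need to control a short time interval at each end.

\begin{lemma}\label{ends}
Let $\nu\ge\tau^{-1/2}$ and $\bar P\in\R^d$ satisfy $|\bar P|^2\le K\nu^{2+\alpha}$ and
\begin{equation}\label{sub}
I_{\xi,\eta}\ge I+\ip{\bar P}{\eta-\xi}-K\nu(|\xi|+|\eta|)\qquad\text{for all }\xi,\eta .
\end{equation}
Let $\psi$ be the value function with $\psi_0(x+\xi)=\ip{\bar P}\xi+K\nu|\xi|$, and let $h=\nu^{-2}/3$. There are points $z_0,z_1$ such that, with $g_i(z)=\nu^de^{-c\nu^2|z-z_i|^2}$,
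\begin{equation}\label{ends1}
e^{\psi(s+h,z)}p(s,x,s+h,z)\le Cg_0(z),\qquad e^{I-\psi(t-h,z)}p(t-h,z,t,y)\le Cg_1(z).
\end{equation}
If $\bar P=0$, then $z_0=\theta_{s+h,s}(x)$ and $z_1=\theta_{t-h,t}(y)$.
\end{lemma}

\begin{proof}
By Carath\'eodory's existence theorem, through every point there passes a path with constant momentum $\bar P$. Let $\gamma,\gamma'$ be two such paths on an interval $[u,u+h]$, and let $\zeta=\gamma'-\gamma$. Since $h|\bar P|^2\le C\nu^\alpha$, \eqref{cmp1} gives
\[
\nu\|\zeta\|_\infty\le C(1+\nu\min|\zeta|).
\]
By \eqref{leg} and \eqref{cmp2},
\[
\big|A(\gamma')-A(\gamma)-\ip{\bar P}{\zeta_{u+h}-\zeta_u}\big|\le C(1+\nu\min|\zeta|).
\]

On $[s,s+h]$, take $\gamma_s=x$, $z_0:=\gamma_{s+h}$ and $\gamma'_{s+h}=z$. Then
\[
\psi(s+h,z)\le\psi_0(\gamma'_s)+A(\gamma')\le A(\gamma)+\ip{\bar P}{z-z_0}+C(1+\nu|z-z_0|).
\]
On $[t-h,t]$, take $\gamma_t=y$, $z_1:=\gamma_{t-h}$ and $\gamma'_{t-h}=z$. By \eqref{sub} we have $\psi(t,y+\eta)\ge I+\ip{\bar P}\eta-K\nu|\eta|$, so
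\[
\psi(t-h,z)\ge\psi(t,\gamma'_t)-A(\gamma')\ge I-A(\gamma)+\ip{\bar P}{z-z_1}-C(1+\nu|z-z_1|).
\]
In both cases we conclude by applying Lemma \ref{tilt} to $\gamma$.
\end{proof}

By the Chapman--Kolmogorov equation, \eqref{ends1} implies $p\le Ce^{-I}\|g_0\|\|\mathcal Tg_1\|$, with $s'=s+h$ and $t'=t-h$. Here $\|g_i\|+\nu^{-1}\|\nabla g_i\|\le C\nu^{d/2}$. Whenever Lemma \ref{L2} applies with $V\ge\nu$, we thus have
\begin{equation}\label{master}
p\le C\nu^de^{-I+C\lambda\tau}.
\end{equation}
We distinguish three cases. The first one includes $\rho\le1$.

\medskip\noindent\emph{Case 1: $\tau I\le K$, for any fixed $K$.} Take $\bar P$ and $\nu=N/\sqrt\tau$ from Lemma \ref{fine}. Since $J=(\tau I)^{\alpha/2}I^{1-\alpha/2}$, we have $N^2\le C(1+I)$. So Lemma \ref{val} gives \eqref{HJ} with $V=C(v+\nu)\le C\sqrt{(1+I)/\tau}$. Then $\lambda\tau\le C+C(\tau^\alpha I)^{1/(1+\alpha)}$, and \eqref{master} is \eqref{up}.

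\medskip\noindent\emph{Case 2: $\rho\ge1$ and $\alpha=1$.} By \eqref{lip1}, Lemma \ref{ends} applies with $\bar P=0$ and $\nu=\Lambda$. Put $\delta=1/(2+v)$. By Theorem \ref{old}, \eqref{ends1} also holds without the exponential factors, after decreasing $c$ if necessary. Taking geometric means, it holds with $(1-\delta)\psi$ and $(1-\delta)I$ in place of $\psi$ and $I$. The function $(1-\delta)\psi$ satisfies the last hypothesis of Lemma \ref{L2}, with constant $c\delta$. Hence
\[
p\le C\Lambda^de^{-(1-\delta)I+C\tau/\delta}\le C\Lambda^de^{-I+C\tau v}.
\]
Since $\Lambda\le Cv(1+\tau v)$ and $v\le CJ/\sqrt\tau$, this gives \eqref{up}.

\medskip\noindent\emph{Case 3: $\rho\ge1$ and $\alpha<1$.} We cut the trajectory into pieces covered by Case 1. Let $M=\lceil K\rho^2\rceil$, $h=\tau/M$ and $t_i=s+ih$. With $x_0=x$ and $x_M=y$, write
\[
p=\int\prod_{i=1}^Mp(t_{i-1},x_{i-1},t_i,x_i)\dd x_1\cdots\mathrm dx_{M-1},\qquad\zeta_i:=\theta_{s,t_i}(x_i).
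\]
By Theorem \ref{old}, $\int p(u,z,t,y)\dd z\le C$. Therefore the set where some $|\zeta_i-\zeta_{i-1}|>1$ contributes at most $CMh^{-d/2}e^{-c/h}$. We fix $K$ so large that this is at most $Ce^{-I}$. Then $1/h\asymp I$ and $M\le CI$.

On the remaining set put $i_0=0$, and let $i_k$ be the first $i>i_{k-1}$ such that $|\zeta_i-\zeta_{i_{k-1}}|\ge1$ or $i=M$. Stop when $i_n=M$. All the increments $|\zeta_{i_k}-\zeta_{i_{k-1}}|$ are at most $2$, and all but the last are at least $1$. Fix $n$ and the indices, retain only these constraints, and integrate out the other variables. There remains a product of $n$ densities, integrated over a set of volume at most $C^n$.

Let $\tau_k\ge h$ and $I_k\le C/h$ be the durations and actions of the $n$ pieces. Put $S=\sum_kI_k$ and $\mathcal R(S)=(\tau^\alpha S)^{1/(1+\alpha)}$. By Case 1 and H\"older's inequality, the product is at most $(2+I)^{Cn}e^{-S+C\mathcal R(S)}$. Now $S\ge I$ and $S\ge c\sum_{k<n}\tau_k^{-1}\ge c(n-1)^2/\tau$. Since $\mathcal R$ is subadditive, Young's inequality gives
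\[
-S+C\mathcal R(S)\le-I+C\mathcal R(I)-\tfrac12(S-I)+C' .
\]
There are at most $M^n$ choices of indices, so
\[
p\le Ce^{-I}+Ce^{-I+C\mathcal R(I)}\sum_{n\ge1}(2+I)^{Cn}\exp\Big(-\frac12\Big(\frac{c(n-1)^2}\tau-I\Big)_+\Big).
\]
Here $v\ge c$ and $\log(2+I)\le C\log(2+v)\le C\rho/\tau$. For $K'$ large, the terms with $n\ge K'\rho$ are therefore at most $e^{-n}$. The other terms add up to at most $(2+I)^{C\rho}$. Because $\alpha<1$,
\[
\rho\log(2+I)\le C\tau v\log(2+v)\le C\tau v^{\frac2{1+\alpha}}=C\mathcal R(I).
\]
This proves \eqref{up} and completes the proof of Theorem \ref{main}(i).\qed

\section{Estimates for the derivatives of the heat kernel}\label{S4}

We first derive (ii) and (iii) with an exponential loss, and then remove the loss in finitely many steps. Let $j=1$, or $j=2$ under the assumption of (iii). Put
\[
\delta=\frac{2\alpha}{2+\alpha},\qquad R=1+\tau v^{2-\delta}=1+J^{\frac2{2+\alpha}} .
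\]
By (i), $|\log(\tau^{d/2}p)+I|\le CR$. Also $R\le C(1+I)$, whence $R\le C\tau\Lambda^2$ and $R\le C\Lambda$.

\subsection{Derivatives in the backward variable}

Let $0<h\le\tau/2$, $z\in\R^d$, $\zeta=z-\theta_{s+h,s}(x)$ and $I'=I(s+h,z,t,y)$. Following the flow costs nothing, so \eqref{lip1} gives
\[
I'\ge I(s,\theta_{s,s+h}(z),t,y)\ge I-C\Lambda|\zeta| .
\]
By subadditivity and Young's inequality, $C(\tau^{\alpha/2}I')^{2/(2+\alpha)}\le C'R+(I'-I)_+$. Applying (i) to both densities, we deduce
\begin{equation}\label{ratio}
p(s+h,z,t,y)\le e^{CR+C\Lambda|\zeta|}\,p(s,x,t,y).
\end{equation}
Theorem \ref{old} allows us to differentiate the Chapman--Kolmogorov equation:
\begin{equation}\label{dck}
\nabla_x^jp(s,x,t,y)=\int\nabla_x^jp(s,x,s+h,z)\,p(s+h,z,t,y)\dd z .
\end{equation}
For $\mu\in[0,2)$ consider the statement
\begin{equation*}
|\nabla_x^jp|\le C\Lambda^je^{C\tau v^\mu}p\qquad\text{for all }(s,x,t,y).\tag{$\mathrm S_\mu$}
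\end{equation*}
Take $h=\Lambda^{-2}/2$ in \eqref{dck}, and bound the two factors by Theorem \ref{old} and \eqref{ratio}. This gives $(\mathrm S_{2-\delta})$. Our goal is $(\mathrm S_0)$, so (ii) and (iii) follow from the next lemma.

\begin{lemma}\label{boot}
$(\mathrm S_\mu)$ implies $(\mathrm S_{(\mu-\delta)_+})$.
\end{lemma}

\begin{proof}
Take $h=c_0R\Lambda^{-2}$, with $c_0$ so small that $h\le\tau/2$. Consider the probability measure
\[
\mathbb Q(\mathrm dz)=\frac{p(s,x,s+h,z)\,p(s+h,z,t,y)}{p(s,x,t,y)}\dd z .
\]
By Theorem \ref{old}, \eqref{ratio} and $h\Lambda^2=c_0R$, we have $\int e^{c|\zeta|^2/h}\dd\mathbb Q\le e^{CR}$. For $C_1$ large, the function $m(z):=(|\zeta|^2/h-C_1R)_+$ therefore satisfies
\begin{equation}\label{tail}
\int e^{cm}\dd\mathbb Q\le2 .
\end{equation}
Let $v_z,\Lambda_z$ be the quantities attached to $(s,x,s+h,z)$. Since $\sqrt{R/h}\le C\Lambda$ and $1\le R\le C\Lambda$,
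\[
v_z\le C\frac{|\zeta|}h\le C\big(\Lambda+\sqrt{m/h}\big),\qquad\Lambda_z\le C\Big(h^{-1/2}+v_z+\frac{|\zeta|^2}h\Big)\le C\Lambda(1+m).
\]
In particular $hv_z^\mu\le Ch\Lambda^\mu+Cm^{\mu/2}$. Since $\Lambda\ge c(1+v)$ and $\mu<2$,
\[
h\Lambda^\mu=c_0(1+\tau v^{2-\delta})\Lambda^{\mu-2}\le C\big(1+\tau v^{(\mu-\delta)_+}\big).
\]
Inserting $(\mathrm S_\mu)$ in \eqref{dck}, we get
\[
\frac{|\nabla^j_xp|}p\le C\int\Lambda_z^je^{Chv_z^\mu}\dd\mathbb Q\le C\Lambda^je^{C\tau v^{(\mu-\delta)_+}}\int(1+m)^je^{Cm^{\mu/2}}\dd\mathbb Q .
\]
The last integral is bounded, by \eqref{tail} and $\mu<2$.
\end{proof}

\subsection{End of the proof of Theorem \ref{main}}

For (iv) we cut at time $t-h$ and put $\zeta=z-\theta_{t-h,t}(y)$. By \eqref{lip1},
\[
I(s,x,t-h,z)\ge I(s,x,t,\theta_{t,t-h}(z))\ge I-C\Lambda|\zeta| ,
\]
so \eqref{ratio} holds with $p(s,x,t-h,z)$ on the left. In place of \eqref{dck} we use
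\[
\nabla_yp(s,x,t,y)=\int p(s,x,t-h,z)\,\nabla_yp(t-h,z,t,y)\dd z .
\]
The preceding argument then applies with $j=1$, the quantities $v_z,\Lambda_z$ being attached to $(t-h,z,t,y)$.

Finally, let $\sigma$ be time independent and $\bar b=0$. By reparametrization and the Cauchy--Schwarz inequality, minimizers have constant Riemannian speed, so $\|P^\phi\|_\infty\le Cv$. Then \eqref{lip1} holds with $\tau^{-1/2}+\rho/\tau$ in place of $\Lambda$, and we may use this quantity throughout the section. The term $|\zeta|^2/h$ disappears from $\Lambda_z$, and this was the only place where $R\le C\Lambda$ was needed.\qed

\section{Optimality of the estimates}\label{S5}

We prove Theorem \ref{opt}. Adding independent Brownian coordinates, we may take $d=2$ in (a), (b) and $d=1$ in (d).

\subsection{The two remainders}

Let $V=\rho/\tau$ and $m(z)=|z|^\alpha\wedge1$. Let $B$ be a real Brownian bridge from $0$ to $0$ on $[0,\tau]$. On $[0,\tau/2]$, its law has density at most $\sqrt2$ with respect to Wiener measure.

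\begin{proof}[Proof of (a)]
Take $\sigma(x)=\mathrm{diag}(\sqrt{2-m(x_2)},1)$, for which $I=\rho^2/(4\tau)$. Conditioning on the second coordinate, we get, with $S=\int_0^\tau m(B_u)\dd u\le\tau$,
\[
p=\frac1{2\pi\sqrt\tau}\,\E\Big[\frac{e^{-\rho^2/(2(2\tau-S))}}{\sqrt{2\tau-S}}\Big]\le\frac{e^{-I}}{2\pi\tau}\,\E e^{-V^2S/8}.
\]
Let $h=V^{-4/(2+\alpha)}\le1$. By Brownian scaling,
\[
\sup_z\E\exp\Big(-\frac{V^2}8\int_0^hm(z+W_u)\dd u\Big)\le\sup_z\E\exp\Big(-\frac18\int_0^1m(z+W_u)\dd u\Big)<1 .
\]
The Markov property on $[0,\tau/2]$ yields $\E e^{-V^2S/8}\le Ce^{-c\tau/h}$, and $\tau/h\asymp J^{2/(2+\alpha)}$.
\end{proof}

\begin{proof}[Proof of (b)]
Let $g(z)=-\mathrm{sgn}(z)m(z)$ and $G(z)=\int_0^zg$. Consider
\[
\mathrm dX^1=\mathrm dW^1+g(X^2)\dd W^2,\qquad\mathrm dX^2=\mathrm dW^2 .
\]
In the coordinates $(x_1-G(x_2),x_2)$ the action is Euclidean, so $I=\rho^2/(2\tau)$. The It\^o--Tanaka formula gives $X^1-G(X^2)=W^1-\frac12\int g'(W^2)\dd u$. Conditioning on $W^2$, we get
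\[
p=\frac{e^{-I}}{2\pi\tau}\,\E\exp\Big(VS-\frac{S^2}{2\tau}\Big),\qquad S=\frac\alpha2\int_0^\tau|B_u|^{\alpha-1}\mathbf 1_{|B_u|<1}\dd u .
\]
This is the continuous version of the density, because $S$ depends continuously in $L^1$ on the end point of the bridge.

Put $R=\tau V^{2/(1+\alpha)}\ge1$ and $r=KV^{-1/(1+\alpha)}$, with $V$ so large that $r<1$. By the classical small ball estimate, the event $\Omega_r=\{\sup|B|\le r\}$ has probability at least $ce^{-C\tau/r^2}=ce^{-CR/K^2}$, where $c,C$ are absolute constants. On $\Omega_r\cap\{S\le\rho\}$,
\[
VS-\frac{S^2}{2\tau}\ge\frac{VS}2\ge\frac\alpha4K^{\alpha-1}R .
\]
We fix $K$ such that $\frac\alpha4K^{\alpha-1}\ge2C/K^2$.

It remains to discard $\{S>\rho\}$. We have $\sup_z\E\int_0^h|z+W_u|^{\alpha-1}\dd u\le Ch^{(1+\alpha)/2}$. Apply Khasminskii's lemma on intervals of length $cV^{-2/(1+\alpha)}$, and the Cauchy--Schwarz inequality to the two halves of the bridge. This gives $\E e^{VS}\le Ce^{CR}$, whence
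\[
\PP(S>\rho)\le C\exp\big(CR-RV^{\frac{2\alpha}{1+\alpha}}\big)\le\tfrac12\PP(\Omega_r)
\]
once $V$ is large enough. Thus $\tau e^Ip\ge ce^{cR}$.
\end{proof}

\subsection{The prefactor}

\begin{proof}[Proof of (c)]
Here $N\ge2$ is given. The function $Q(z)=\frac{\pi^2}2(|z|\wedge N)^2$ has Lipschitz constant $\pi^2N$ and $\alpha$-H\"older seminorm at most $CN^{2-\alpha}$. Choose $\bar P$ with $\tau^{1+\alpha/2}|\bar P|^2=N^{2-\alpha}$, and set
\[
\eps=\frac2{\tau|\bar P|^2},\qquad\sigma(u,z)=\Big(1+\eps Q\Big(\frac{z-u\bar P}{\sqrt\tau}\Big)\Big)^{1/2}\mathrm{Id}.
\]
We let $\tau\to0$, so that $\eps\to0$. Eventually \Hs{} holds with $\kappa_0$ independent of $N$. Take $x=0$ and $y=\tau\bar P+\sqrt\tau\eta$ with $|\eta|\le1/N$. Then $\tau^{\alpha/2}I\asymp N^{2-\alpha}$.

Formula \eqref{gir} holds for $\gamma_u=u\bar P$, with $q=Q$ and $|\hat b|=\sqrt{2\eps}\,Q$. By \eqref{leg}, the path $\phi_u=u\bar P+\sqrt\tau\zeta_{u/\tau}$ from $0$ to $y$ has action
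\[
A(\phi)=\bar A(\gamma)+\sqrt\tau\ip{\bar P}\eta+\int_0^1\Big(\frac{|\dot\zeta-\hat b(\zeta)|^2}{2(1+\eps Q(\zeta))}-Q(\zeta)\Big).
\]
Wirtinger's inequality, applied to $\zeta_r-r\eta$, gives $\int Q(\zeta)\le\frac12\int|\dot\zeta|^2+\pi^2$. As $Q$ is bounded, the integral in the last display is at least $-\pi^2-1$ for small $\tau$, uniformly in $\zeta$. Hence
\[
\int_{|\eta|\le1/N}\tau^{d/2}e^Ip\dd\eta\ge c\,\tilde\E\Big[e^{\int_0^1Q(Y)};|Y_1|\le\tfrac1N\Big]\longrightarrow c\,\E\Big[e^{\int_0^1Q(W)};|W_1|\le\tfrac1N\Big],
\]
because the coefficients of $Y$ converge uniformly to those of $W$. The limit is at least $cN^{-d}\,\E e^{\int Q(B)}$, where now $B_r=W_r-rW_1$.

Write $B_r=\frac{\sqrt2}\pi\sin(\pi r)\chi+B'_r$, where $\chi$ is standard Gaussian and $B'$ is independent of $\chi$ and orthogonal to $\sin(\pi\cdot)$. If $|\chi|\le N$ and $\|B'\|_\infty\le1$, then $|B|\le N$ and $\int Q(B)\ge|\chi|^2/2$. So $\E e^{\int Q(B)}\ge cN^d$. The integral over $|\eta|\le1/N$ is thus at least $c$, and its integrand exceeds $cN^d$ somewhere.
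\end{proof}

\subsection{The logarithmic gradient}

The following construction adapts the idea of a counterexample to Lipschitz estimates for Hamilton--Jacobi equations in \cite{CC}.

\begin{proof}[Proof of (d)]
Fix $\mu\in(\frac12,\frac34)$ with $1/\mu>q$, and put $\kappa=2\mu^2/(2\mu-1)$. For $L$ large, let
\[
\gamma_u=Lu^\mu,\qquad\sigma^2(u,z)=1+(\kappa-1)(1-|z-\gamma_u|)_+ .
\]
This coefficient is bounded, elliptic and Lipschitz in $z$, uniformly in $L$.

A path from $(0,-3)$ to $(1,L)$ first meets the curve $\gamma-1$ at some time $u>0$. Until then $\sigma=1$, so it has spent at least $(\gamma_u+2)^2/(2u)$. The same point is reached more cheaply from $(0,0)$. If $\gamma_u<1$, the straight line costs at most $1/(2u)$. If $\gamma_u\ge1$, follow $\gamma$ up to the level $\gamma_u-1$ and wait there, at a cost of at most $\frac1{2\kappa}\int_0^u\dot\gamma^2=\gamma_u^2/(4u)$. In both cases we save at least $(1+\gamma_u^2)/(4u)\ge L^{1/\mu}/4$. Hence
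\[
I(0,-3,1,L)-I(0,0,1,L)\ge L^{1/\mu}/4 .
\]
By Theorem \ref{main}(i) with $\alpha=1$, we have $\log p=-I+O(L^{4/3})$ at both points. As $1/\mu>4/3$, the mean value theorem provides $x\in[-3,0]$ with $\partial_x\log p(0,x,1,L)\ge cL^{1/\mu}$. It remains to let $L\to\infty$.
\end{proof}

\end{document}
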